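\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fav}{F^{\mathrm{av}}}
\newcommand{\fav}{f^{\mathrm{av}}}
\newcommand{\Di}{\Delta_{\mathrm{int}}}
\newcommand{\Dl}{\Delta_{\mathrm{loc}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prop*}{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{Tail-sensitive asymptotics for the average marginal
via Bernoulli's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sodin showed that when the Euclidean norm is concentrated under a measure,
the tail and the density of its average marginal are close in ratio to
those of a marginal of the sphere. We derive both statements, in about a
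page, from Bernoulli's inequality.

The hypothesis and the range of deviations are Sodin's. The error term is
sharp: it improves the stated one for some values of the parameters and
corrects it for others.

Examples show that the corrections are necessary.
\end{abstract}

\section{Introduction}\label{S:intr}

Consider a random vector $X$ in $\RR^n$, $n \geq 5$, with law $\mu$, and
put $R = |X|/\sqrt{n}$. Choose $\xi$ uniformly on $S^{n-1}$, independently
of $X$. The \emph{average marginal} of $\mu$ is the law of
$\langle X, \xi \rangle$; we write $\Fav$ for its distribution function
and $\fav$ for its density on $(0, \infty)$.

When $R \equiv 1$, this is the law of $\sqrt{n}\,\xi_1$, with density
\[ \psi_n(t) = c_n \left( 1 - \frac{t^2}{n} \right)_+^{(n-3)/2} \]
and distribution function $\Psi_n$. The value of $c_n$ will play no role.
When $R$ is only close to $1$, one would like to bound the \emph{integral}
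and the \emph{local} relative errors
\[ \Di(t) = \frac{1 - \Fav(t)}{1 - \Psi_n(t)} - 1 \, , \qquad
   \Dl(t) = \frac{\fav(t)}{\psi_n(t)} - 1 \, , \qquad
   0 < t < \sqrt{n} \, . \]

Absolute errors were estimated, in connection with the central limit
problem for convex bodies, by Anttila, Ball and Perissinaki \cite{ABP},
Brehm and Voigt \cite{BV}, and Bobkov and Koldobsky \cite{BK}. Relative
errors, for $t$ up to a power of $n$, are the subject of the main theorem
of Sodin \cite[Theorem~2]{S}. Its hypothesis is that, for some
$A, B, \alpha, \beta > 0$,
\begin{equation}\label{conc}
\PP \{ |R - 1| \geq u \} \leq A \exp ( - B n^\alpha u^\beta ) \, ,
\qquad 0 \leq u \leq 1 \, .
\end{equation}

Klartag \cite{K} applied Sodin's estimates to log-concave measures. Eldan
and Klartag \cite[Section~2]{EK} proved a version for marginals of higher
dimension, with cruder exponents. Fang and Koike \cite{FK} developed a
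general route to relative errors through Wasserstein distances; it applies
to tails, and loses a logarithmic factor.

\medskip

Here is our result. Set
\[ b = \max(\beta, 1) \, , \qquad \gamma = \frac{\alpha}{2b} \, , \qquad
   \delta = n^{-\alpha/\beta} \, , \]
so that $\delta$ is the width of the shell in (\ref{conc}). To cover the
two ends of the interval $(0, \sqrt{n})$ we also need
\[ q = \PP \{ R < 1/2 \} \, , \qquad \tau = \frac{t}{\sqrt{1 - t^2/n}} \, . \]
Under (\ref{conc}), $q \leq A \exp(-2^{-\beta} B n^\alpha)$; also,
$t \leq \tau \leq \sqrt{2}\,t$ when $t \leq \sqrt{n/2}$. The letters $c, C$
denote positive constants depending only on $A, B, \alpha, \beta$.

\begin{thm}\label{main}
Assume (\ref{conc}). If $0 < t < \sqrt{n}$ and
$\tau^2 \leq B n^{2\gamma}/6$, then
\begin{equation}\label{full}
|\Di(t)| \leq C (\tau + \tau^2) \, \delta + q \, , \qquad
|\Dl(t)| \leq C (1 + \tau^2) \, \delta + \frac{2q}{\tau} \, .
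\end{equation}
In particular,
\begin{equation}\label{bulk}
|\Di(t)| , \ |\Dl(t)| \leq C \, t^2 \, n^{-\alpha/\beta}
\qquad \text{for} \quad
1 \leq t \leq \min \bigl( c n^\gamma, \sqrt{n/2} \bigr) \, .
\end{equation}
\end{thm}

Thus both errors tend to zero for $\tau = o(n^\gamma)$, apart from
exponentially small $t$ in the local case.

The conclusion stated in \cite{S} (we refer to the arXiv version) is
\begin{equation}\label{stated}
|\Di(t)| , \ |\Dl(t)| \leq C \, t^{2b} \, n^{-\alpha}
\qquad \text{for} \quad 0 < t < c n^\gamma \, .
\end{equation}
Taken literally, (\ref{stated}) is false, and Theorem~\ref{main} is its
corrected form. The two compare as follows.
\begin{enumerate}
\item For $\beta \leq 1$, the bound in (\ref{bulk}) implies the bound in
(\ref{stated}). It is stronger when $\beta < 1$.
\item For $\beta > 1$, the bound in (\ref{bulk}) equals
$C (t^{2b} n^{-\alpha})^{1/\beta}$. It tends to zero in the same range as
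the bound in (\ref{stated}). It is attained, up to the constant, so the
power $1/\beta$ cannot be removed.
\item For every $\beta$, (\ref{stated}) can fail as $t \to 0$, and also as
$t \to \sqrt{n}$ if its range extends that far. The bounds (\ref{full})
replace it there.
\end{enumerate}

Gaussian asymptotics needs no separate computation: it is enough to apply
Theorem~\ref{main} a second time, to the Gaussian measure. Let $\Phi$ and
$\phi$ be the standard normal distribution function and density.

\begin{cor}\label{gauss}
Assume (\ref{conc}). For $1 \leq t \leq c n^{\min(\gamma, 1/4)}$,
\[ \left| \frac{1 - \Fav(t)}{1 - \Phi(t)} - 1 \right| , \
   \left| \frac{\fav(t)}{\phi(t)} - 1 \right|
   \leq C \, t^2 \, ( n^{-\alpha/\beta} + n^{-1/2} ) \, . \]
\end{cor}

\begin{proof}
The average marginal of the standard Gaussian measure is standard normal.
For this measure, the usual Chernoff bound for the $\chi^2$ distribution
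gives
\[ \PP \{ |R - 1| \geq u \} \leq \PP \{ |R^2 - 1| \geq u \}
   \leq 2 e^{-n u^2/8} \, , \qquad 0 \leq u \leq 1 \, . \]
By (\ref{bulk}) with $\alpha = 1$, $\beta = 2$, the ratios
$(1 - \Phi(t))/(1 - \Psi_n(t))$ and $\phi(t)/\psi_n(t)$ differ from $1$ by
at most $C t^2/\sqrt{n}$, which is less than $1/2$ if $c$ is small. Divide
the corresponding ratios for $\mu$ by these.
\end{proof}

For $1 < \beta \leq 2$, the rate in (\ref{stated}) becomes correct once
$R$ is centred at $1$. This complement is not used in the proof of
Theorem~\ref{main}.

\begin{prop}\label{second}
Assume (\ref{conc}) and put $m = \EE \min(R, 2) - 1$. For $t$ as in
(\ref{bulk}),
\[ |\Di(t)| , \ |\Dl(t)| \leq C \, ( t^2 |m| + t^4 \delta^2 ) \, . \]
If $1 < \beta \leq 2$ and $m = O(n^{-\alpha})$, the right side is
$O(t^{2\beta} n^{-\alpha})$.
\end{prop}

The proof in \cite{S} integrates the Brehm--Voigt formula by parts. It
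estimates the resulting terms with three lemmata on the spherical
distribution, one of which rests on Stirling's formula, and then analyses
a Laplace integral separately for $\beta > 1$ and $\beta \leq 1$. We keep
the Brehm--Voigt formula and dispense with the other steps. Like Eldan and
Klartag, we compare the contribution of each radius with that of $R = 1$;
they do so on a fixed shell, through a logarithmic derivative. The
simplification comes from one two-sided inequality, (\ref{bern}) below,
which holds for all radii. It reduces the integral and the local problem
to the same moment of $R$, and this moment is bounded for all $\beta$ at
once.

Theorem~\ref{main} is proved in Section~\ref{S:aver}. Section~\ref{S:ex}
contains the examples behind the comparison with (\ref{stated}), and
Appendix~\ref{S:app} the proof of Proposition~\ref{second}. We do not
revisit the passage from the average marginal to individual marginals
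\cite[Section~3]{S}, which is a separate argument under other hypotheses.

\section{Average marginals}\label{S:aver}

We first recall the formul\ae{} of Brehm and Voigt (\cite{BV}; see also
\cite{BK}). From them we obtain a bound valid for every measure,
Proposition~\ref{any}; the hypothesis (\ref{conc}) enters only afterwards.
It is convenient to work with the reciprocal radius
$Y = 1/R \in (0, \infty]$.

\begin{prop*}[Brehm -- Voigt]
For $t > 0$,
\[ 1 - \Fav(t) = \EE \, [ 1 - \Psi_n(tY) ] \, , \qquad
   \fav(t) = \EE \, [ Y \psi_n(tY) ] \, , \]
where both brackets are read as $0$ when $Y = \infty$.
\end{prop*}

\begin{proof}
Given $X$, rotation invariance shows that $\langle X, \xi \rangle$ has the
law of $R \sqrt{n} \, \xi_1$. This is the first formula. It may be
differentiated under the expectation, since
$0 \leq y \psi_n(ty) \leq c_n \sqrt{n}/t$ for all $y \geq 0$.
\end{proof}

Fix $0 < t < \sqrt{n}$ and define
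\[ h(y) = \frac{\psi_n(ty)}{\psi_n(t)}
        = \left( 1 + \frac{\tau^2}{n} \, (1 - y^2) \right)_+^{(n-3)/2} ,
   \qquad \frac{1}{\kappa} = \int_1^\infty h(y) \, dy \, . \]
In this notation the formul\ae{} read
\begin{equation}\label{exact}
\Di(t) = \EE \left[ \kappa \int_Y^1 h(y) \, dy \right] , \qquad
\Dl(t) = \EE \, [ Y h(Y) - 1 ] \, .
\end{equation}
For $p \geq 1$ and real $x$ we have $1 + px \leq (1 + x)_+^p \leq e^{px}$,
the left half being Bernoulli's inequality. Taking $p = (n-3)/2$, we get
\begin{equation}\label{bern}
1 + K (1 - y^2) \leq h(y) \leq e^{K (1 - y^2)} \, , \qquad
K = \frac{n-3}{2n} \, \tau^2
  \in \left[ \frac{\tau^2}{5} , \frac{\tau^2}{2} \right] .
\end{equation}

\begin{prop}\label{any}
Put $U = \min(|R - 1|, 1)$ and $V = U e^{3 \tau^2 U}$. For every
probability measure $\mu$ and every $0 < t < \sqrt{n}$,
\[ |\Di(t)| \leq 12 (\tau + \tau^2) \, \EE V + q \, , \qquad
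   |\Dl(t)| \leq (2 + 6 \tau^2) \, \EE V + \frac{2q}{\tau} \, . \]
\end{prop}

\begin{proof}
Let $d = 1/(3\tau + 3\tau^2)$. Then $K(2d + d^2) \leq 1/3 + 1/18 < 1/2$,
so $h \geq 1/2$ on $[1, 1 + d]$ by (\ref{bern}). Hence
\begin{equation}\label{kappa}
\kappa \leq 6 (\tau + \tau^2) \, .
\end{equation}

Suppose $R \geq 1/2$. Then $Y \leq 2$ and $|Y - 1| \leq 2U$, so
$K |1 - y^2| \leq 3 \tau^2 U$ for all $y$ between $1$ and $Y$. For these
$y$, (\ref{bern}) gives
\begin{equation}\label{near}
h(y) \leq e^{3 \tau^2 U} \, , \qquad |h(y) - 1| \leq 3 \tau^2 V \, .
\end{equation}
Therefore $\bigl| \int_Y^1 h \bigr| \leq 2V$ and
\[ |Y h(Y) - 1| \leq |Y - 1| + 2 \, |h(Y) - 1| \leq (2 + 6 \tau^2) \, V \, . \]

Suppose $R < 1/2$, an event of probability $q$. Then $Y > 2$ and
$V > 1/2$. The definition of $\kappa$ and (\ref{bern}) give, respectively,
\begin{equation}\label{far}
\left| \kappa \int_Y^1 h \right| \leq 1 \, , \qquad
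0 \leq Y h(Y) \leq \sup_{y > 2} \, y \, e^{-\tau^2 y^2/8}
  \leq \frac{2}{\tau} \, .
\end{equation}
In particular, $|Y h(Y) - 1| \leq 2V + 2/\tau$. Insert these bounds and
(\ref{kappa}) into (\ref{exact}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W = n^\alpha U^\beta$, so that $U = \delta W^{1/\beta}$. As
$U \leq 1$, (\ref{conc}) says that $\PP \{ W \geq w \} \leq A e^{-Bw}$ for
all $w \geq 0$. Moreover,
\[ n^{2\gamma} U = (n^\alpha U^b)^{1/b} \leq W^{1/b} \leq 1 + W \, . \]
The assumption on $\tau$ now gives $3 \tau^2 U \leq B (1 + W)/2$, whence
\begin{equation}\label{moment}
\EE V \leq \delta \; \EE \left[ W^{1/\beta} e^{B (1 + W)/2} \right]
      \leq C \delta \, .
\end{equation}
With Proposition~\ref{any}, this proves (\ref{full}). To deduce
(\ref{bulk}), take $c = \sqrt{B/12}$ and note that
$1 \leq \tau^2 \leq 2t^2$ and $q \leq 2 \, \EE V \leq C \delta$.
\end{proof}

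\section{Examples}\label{S:ex}

The average marginal depends only on the law of $R$, so we may take for
$\mu$ a mixture of uniform measures on spheres. One or two spheres will
suffice.

\subsection{A slightly dilated sphere}

Let $R \equiv 1 + \delta$. Then (\ref{conc}) holds with $A = e$, $B = 1$,
and we have $Y \geq 1/2$ and $1 - Y \geq \delta/2$. By (\ref{bern}),
$h(y) \leq e^{-2K(y-1)}$, so $\kappa \geq 2K$. Using (\ref{exact}) and the
lower bound in (\ref{bern}), we find
\[ \Di(t) \geq 2K (1 - Y) \, , \qquad
   \Dl(t) \geq (1 - Y) \bigl( K Y (1 + Y) - 1 \bigr) \, . \]
If $t \geq 5$, then $K \geq 5$ and $KY(1+Y) - 1 \geq K/2$. Consequently,
\begin{equation}\label{lower}
\Di(t) , \ \Dl(t) \geq \frac{\tau^2 \delta}{20} \, , \qquad
5 \leq t < \sqrt{n} \, .
\end{equation}

Thus (\ref{bulk}) is sharp for all $\alpha$ and $\beta$. Taking $t = 5$
and $n \to \infty$, we see that (\ref{stated}) fails for every
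$\beta > 1$. Letting $t \to \sqrt{n}$, we see that $\tau$ cannot be
replaced by $t$ in Theorem~\ref{main}. Finally, as $t \to 0$ with $n$
fixed,
\[ \Di(t) \sim 2 c_n (1 - Y) \, t \, , \qquad \Dl(t) \to Y - 1 \neq 0 \, , \]
so neither error is $O(t^2)$, as (\ref{stated}) would require.

\begin{rmk}
The discrepancy for $\beta > 1$ originates in \cite[Proposition~10]{S},
where $K \int_0^1 e^{Ku - Lu^\beta} du$ is bounded by $C K^\beta/L$. For
$L \geq 1$, the interval $[0, L^{-1/\beta}]$ alone contributes at least
$e^{-1} (K^\beta/L)^{1/\beta}$.
\end{rmk}

\subsection{Two spheres}

The terms with $q$ in (\ref{full}) are also needed. Let $R = r < 1/2$ with
probability $q = \exp(-n^\alpha)$, and $R = 1$ otherwise; then (\ref{conc})
holds with $A = B = 1$. If $r = 0$, then $\Di(t) = -q$ for all $t$. If
$r = t$, then, since $\psi_n(1) \geq \psi_n(0)/2$,
\[ \Dl(t) = q \left( \frac{\psi_n(1)}{t \, \psi_n(t)} - 1 \right)
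   \geq q \left( \frac{1}{2t} - 1 \right) . \]

Lastly, the restriction $\beta \leq 2$ in Proposition~\ref{second} cannot
be dropped. Let $\alpha < \beta$ and let $R = 1 \pm \delta$ with equal
probabilities, so that $m = 0$. Put $t^2 = s/\delta$ and let
$n \to \infty$ with $s > 0$ fixed. Then $h(Y) \to e^{\pm s}$ and
$\Dl(t) \to \cosh s - 1 \geq s^2/2$, whereas
$t^{2\beta} n^{-\alpha} = s^\beta$.

\appendix

\section{Proof of the second-order bound}\label{S:app}

We keep the term linear in $R - 1$, which averages out when $R$ is
centred. This cancellation is familiar from the study of absolute errors;
see Bobkov, Chistyakov and G\"otze \cite{BCG} and Hu \cite{H}.

\begin{proof}[Proof of Proposition \ref{second}]
Put $S = \min(R, 2) - 1$; then $|S| = U$ and $\EE S = m$. In the range of
(\ref{bulk}), both $K$ and $\kappa$ are $O(t^2)$. We claim that, with
absolute implied constants,
\begin{equation}\label{lin}
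\begin{aligned}
\kappa \int_Y^1 h &= \kappa S + O(t^4 \, UV) \, , \\
Y h(Y) - 1 &= (2K - 1) \, S + O(t^4 \, UV) \, .
\end{aligned}
\end{equation}
If $R < 1/2$, this follows from (\ref{far}), because $UV \geq 1/4$.

If $R \geq 1/2$, then $|1 - Y - S| \leq 2U^2$; indeed, the left side
equals $S^2/R$ for $R \leq 2$ and $1/R$ for $R > 2$. Together with
(\ref{near}), this gives the first line of (\ref{lin}). Next, let
$z = K(1 - Y^2)$, so that $|z| \leq 3 \tau^2 U$ and
$z = 2KS + O(t^2 U^2)$. By (\ref{bern}),
\[ 0 \leq h(Y) - 1 - z \leq z^2 e^{|z|} = O(t^4 \, UV) \, . \]
Hence $h(Y) = 1 + 2KS + O(t^4 \, UV)$, and multiplication by
$Y = 1 - S + O(U^2)$ gives the second line.

Exactly as in (\ref{moment}),
\[ \EE \, UV \leq \delta^2 \, \EE \left[ W^{2/\beta} e^{B(1+W)/2} \right]
   \leq C \delta^2 \, . \]
Taking expectations in (\ref{lin}) proves the bound. If
$1 < \beta \leq 2$, then $t^2 \delta \leq c^2$, and so
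$t^4 \delta^2 \leq C (t^2 \delta)^\beta = C t^{2\beta} n^{-\alpha}$. Since
$t^2 \leq t^{2\beta}$, the last assertion follows.
\end{proof}

\end{document}
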